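# Cohomology vanishing and property (T) from one inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Oppenheim's spectral criterion for vanishing of cohomology and property (T) for groups acting on simplicial complexes. Both conclusions follow from one Poincaré inequality, proved by squaring a sum of projections. For cohomology, we apply it to the average of the cones of a cocycle over the vertices of a simplex. The proof needs no trickling-down theorem and no auxiliary complex. It also gives vanishing in the low degrees excluded from the original statement.

## 1. Introduction

### The theorem

Let a locally compact group $\Gamma$ act on a simplicial complex $X$. As usual, actions and unitary representations are continuous, so the pointwise stabilizer $\Gamma_\eta$ of a simplex $\eta$ is open. The action is *cocompact* if there are finitely many orbits of simplices. The link of $\eta$ is denoted $X_\eta$, and $X_\varnothing=X$.

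For a unitary representation $(\rho,H)$, let $C^j=C^j(X,\rho)$ be the space of alternating, equivariant, $H$-valued functions on ordered $j$-simplices. The differential is
$$df(y)=\sum_{t=0}^{j+1}(-1)^t f(\hat y_t),$$
where $\hat y_t$ is $y=(y_0,\dots,y_{j+1})$ with $y_t$ deleted. The cohomology is denoted $H^j(X,\rho)$.

Fix $k\ge1$ and a positive $\Gamma$-invariant weight $w$ on the unordered $(k+1)$-simplices. For a $(k-1)$-simplex $\tau$ with finite link, the normalized Laplacian of $X_\tau$ is
$$\Delta_\tau h(a)=h(a)-\frac{\sum_b w(a,b,\tau)\,h(b)}{\sum_b w(a,b,\tau)},$$
where $b$ runs over the neighbours of the vertex $a$ in $X_\tau$. Its eigenvalues lie in $[0,2]$.

**Theorem.** *Let $X$ be a connected pure complex of dimension $n\ge k+1$ in which every simplex of dimension at most $k-1$ has a connected link. Let $\Gamma$ be a locally compact unimodular group acting cocompactly on $X$. Suppose that every $(k-1)$-simplex $\tau$ has a finite link and a compact stabilizer. Let $\lambda$ be the least positive eigenvalue of any of the $\Delta_\tau$. If $\lambda>\frac{k}{k+1}$, then*

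1. *$H^j(X,\rho)=0$ for all $1\le j\le k$ and all unitary representations $\rho$;*
2. *$\Gamma$ has property (T).*

This contains the main theorem of Oppenheim [O1, Theorem 1.1]. There $X$ is contractible, its links of positive dimension are connected, and for some $r\le k-1$ the $r$-simplices have finite links and compact stabilizers. The last two properties pass to $(k-1)$-simplices. The conclusions are property (T) and vanishing for $r<j\le k$.

To compare the spectral hypotheses, let $m(\eta)$ be the number of $n$-simplices containing $\eta$. The Laplacian of $X_\tau$ in [O1] is
$$\Delta^+_\tau h(a)=(n-k)h(a)-\sum_b\frac{m(a,b,\tau)}{m(a,\tau)}\,h(b).$$
Since $\sum_b m(a,b,\tau)=(n-k)\,m(a,\tau)$, this equals $(n-k)\Delta_\tau$ for $w=m$. So the hypothesis $\lambda(X_\tau)>\frac{k(n-k)}{k+1}$ of [O1] is exactly ours. The same rescaling covers the general weights allowed there.

### Previous proofs

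Vanishing in the single degree $j=k$ is Garland's method [G], as developed by Ballmann–Świątkowski [BS], Żuk [Z] and Dymara–Januszkiewicz [DJ1]. The proof of the full theorem in [O1] has three parts.

* **Trickling down.** The eigenvalue bound is transferred inductively to the links of smaller simplices (see also [O2]).
* **Localization.** In each degree, Garland's formulas express $\|f\|$, $\|df\|$ and $\|d^*f\|$ as sums over those links, where the transferred bounds are applied.
* **An auxiliary complex.** Since $X$ need not be locally finite, property (T) needs a separate argument. A weighted, locally finite $2$-complex is constructed, the spectra of its links are computed, and Żuk's criterion is applied.

The most recent simplification of the first part that I know is due to Chen and Liu [CL]. For a finite complex, they bound the spectral gap of the walk on top simplices by squaring a sum of projections. This is the Bochner method, familiar also from Knabe's work on spin chains [Kn]. A second argument, sharpening one in [AJKPV], then recovers the eigenvalue bounds for links by testing on sums of values of an eigenfunction. They do not treat cohomology or group actions.

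For *partite* complexes, Oppenheim [O3] obtains property (T) without the auxiliary complex, using Kassabov's theorem on angles between subspaces [Ka]. For type-preserving actions that are *transitive on top simplices*, vanishing in degrees $1,\dots,n-1$ is proved in [DJ2, GO] through a decomposition theorem for Hilbert spaces. In their more special settings, [O3] and [GO] allow a finer spectral hypothesis.

### What is new

We show that the squaring step alone is enough. Lemma 1 below is the first step of [CL], carried out for equivariant functions. The new step is Section 4, which passes directly from that inequality to vanishing of cohomology.

As in [AJKPV, CL], the test function is a sum over the vertices of a simplex, but we build it from a cocycle instead of an eigenfunction. The cocycle equation determines the inner products of the summands exactly, a fact that also underlies Garland's method. One norm computation, (6) below, then replaces both trickling down and localization.

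Property (T) is the case $j=0$ of the same lemma, followed by the usual averaging of an almost invariant vector, as in [O3]. Neither Żuk's criterion nor Kassabov's theorem is needed. The whole proof uses only basic facts about Haar measure and Hilbert spaces.

We never consider the vertex Laplacians of the larger links, so these links may be infinite. This is why the restriction $j>r$ disappears. I have not found that extension in the literature for general cocompact actions.

## 2. Setup

Put $N=k+2$. Let $\Sigma$ be the set of ordered $(k+1)$-simplices $x=(x_1,\dots,x_N)$, and let $D\subset\Sigma$ be a set of orbit representatives, which is finite. For a $\Gamma$-invariant function $\varphi:\Sigma\to\mathbb C$ put
$$\mathbb E\,\varphi=\sum_{x\in D}\frac{w(x)}{\mu(\Gamma_x)}\,\varphi(x),$$
with the Haar measure $\mu$ scaled so that $\mathbb E\,1=1$.

By unimodularity, $\mathbb E$ does not depend on $D$. A permutation of the coordinates carries $D$ to another set of representatives, so **$\mathbb E$ is invariant under permutations of the coordinates**. We refer to this as *symmetry*.

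Letting $\tau$ run over orbit representatives of ordered $(k-1)$-simplices, and $(a,b)$ over the oriented edges of $X_\tau$, we also have
$$\mathbb E\,\varphi=\sum_\tau\frac1{\mu(\Gamma_\tau)}\sum_{(a,b)}w(a,b,\tau)\,\varphi(a,b,\tau).\tag{1}$$
This holds because the $\Gamma_\tau$-orbit of $(a,b)$ has $\mu(\Gamma_\tau)/\mu(\Gamma_{(a,b,\tau)})$ elements.

Fix $(\rho,H)$, and write $|\cdot|$ for the norm of $H$. The equivariant maps $F:\Sigma\to H$ form a Hilbert space $\mathcal H\cong\bigoplus_{x\in D}H^{\Gamma_x}$, with
$$\langle F,G\rangle=\mathbb E\,\langle F(x),G(x)\rangle .$$
Convergence in $\mathcal H$ implies pointwise convergence. Hence the subspaces below, all defined by pointwise linear conditions, are closed.

Let $P_iF(x)$ be the $w$-weighted average of $F(y)$ over the finitely many $y\in\Sigma$ that agree with $x$ outside position $i$. Put $Q_i=1-P_i$. On each of the finite weighted sets in (1), $P_1$ averages over the blocks of a partition, so it is an orthogonal projection. By symmetry, all the $P_i$ and $Q_i$ are orthogonal projections of $\mathcal H$.

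## 3. The inequality

Fix $0\le j\le k$ and put $M=N-j\ge2$. Write
$$x=(x_1,\dots,x_M,\sigma),$$
where $\sigma$ consists of the last $j$ coordinates. Let $\Pi$ be the orthogonal projection of $\mathcal H$ onto the functions that depend only on $\sigma$. The hypothesis $1-\lambda<\frac1{N-1}$ gives
$$c_j:=1-(M-1)(1-\lambda)>\frac{j}{N-1}.\tag{2}$$

**Lemma 1.** *If $F\in\mathcal H$ is symmetric in $x_1,\dots,x_M$, then*
$$c_j\,\|F-\Pi F\|^2\le\sum_{i=1}^M\|Q_iF\|^2 .$$

*Proof.* Let $V$ be the space of such $F$. It is preserved by the positive operator $L=Q_1+\dots+Q_M$.

*Two coordinates.* We claim that for $F\in V$ and $1\le i<l\le M$,
$$\|(Q_i+Q_l)F\|^2\ge\lambda\,\langle(Q_i+Q_l)F,F\rangle.\tag{3}$$
By symmetry and (1), it suffices to prove this for the self-adjoint operator $T=Q_1+Q_2$ acting on symmetric functions $F(a,b)$ on the edges of one link $X_\tau$. Taking coordinates in an orthonormal basis of $H$, we may assume that $F$ is scalar. If $h(a)$ is the weighted average of $F(a,b)$ over $b$, then
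$$TF(a,b)=2F(a,b)-h(a)-h(b).$$
Suppose $TF=tF$ with $F\ne0$. Averaging over $b$ gives $\Delta_\tau h=th$. So either $t$ is an eigenvalue of $\Delta_\tau$, or $h=0$ and $t=2$. In both cases $t^2\ge\lambda t$, which proves (3).

*Summing.* Since $Q_i^2=Q_i$, we have
$$\sum_{i<l}(Q_i+Q_l)^2=L^2+(M-2)L,\qquad\sum_{i<l}(Q_i+Q_l)=(M-1)L.$$
Summing (3) therefore gives $L^2\ge c_jL$ on $V$. So the spectrum of $L|_V$ lies in $\{0\}\cup[c_j,\infty)$. As $\langle LF,F\rangle=\sum_i\|Q_iF\|^2$, it remains to show that the kernel of $L|_V$ is the range of $\Pi$.

*The kernel.* It clearly contains that range. Conversely, let $F\in V$ satisfy $LF=0$, so that $Q_iF=0$ for all $i\le M$. Fix $\sigma$. Then $F(\cdot,\sigma)$ is a function on the unordered $(k+1)$-simplices containing $\sigma$. We show that for each simplex $\eta\supseteq\sigma$ of dimension at most $k$, it is constant on those containing $\eta$.

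For $\dim\eta=k$ this is the equation $Q_1F=0$. For smaller $\eta$, downward induction gives a constant value for $\eta\cup\{v\}$, for each vertex $v$ of $X_\eta$. Adjacent vertices $v,v'$ give the same value, since $\eta\cup\{v,v'\}$ lies in a $(k+1)$-simplex. As $X_\eta$ is connected, all the values agree. Taking $\eta=\sigma$ (empty if $j=0$) finishes the proof. ∎

## 4. Vanishing of cohomology

Let $1\le j\le k$, and keep the notation of Section 3. We give cochains the inner product of $\mathcal H$ by evaluating them on distinct coordinates of $x$. By symmetry, the choice of coordinates does not matter. Since $X$ is pure, this identifies $C^{j-1}$ and the space $Z^j$ of $j$-cocycles with closed subspaces of $\mathcal H$. The map $d:C^{j-1}\to Z^j$ has norm at most $j+1$. We show that its adjoint $d^*$ is bounded below.

Take $f\in Z^j$ with $\|f\|^2=j+1$, and define elements of $\mathcal H$ by
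$$a_i(x)=f(x_i,\sigma)\quad(1\le i\le M),\qquad u=a_1+\dots+a_M .$$
The reason for this choice is that each cone $f(v,\cdot)$, for $v\in x$, is a primitive of $f$ on the simplex $x$. The average of these cones, evaluated at $\sigma$, is $u/N$.

**Step 1: inner products.** Write $y=(y_0,\dots,y_j)=(x_1,\sigma)$. Since $(-1)^tf(y)=f(y_t,\hat y_t)$, symmetry gives, for $g\in C^{j-1}$,
$$\mathbb E\,\langle dg(y),f(y)\rangle=\sum_{t=0}^j\mathbb E\,\langle g(\hat y_t),f(y_t,\hat y_t)\rangle=(j+1)\,\mathbb E\,\langle g(\sigma),a_1(x)\rangle.\tag{4}$$
The permutations used here do not move $x_2$, so (4) also holds for the cone $g=f(x_2,\cdot)$. For this cone, the equation $df(x_2,y)=0$ says that $dg(y)=f(y)$. Thus (4) reads $\|f\|^2=(j+1)\langle a_2,a_1\rangle$. By symmetry,
$$\|a_i\|^2=j+1,\qquad\langle a_l,a_i\rangle=1\quad(l\ne i).$$
Consequently
$$\langle u,a_i\rangle=M+j=N,\qquad\|u\|^2=MN=(N-j)N.\tag{5}$$

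**Step 2: the energy of $u$.** By (5),
$$\|Na_i-u\|^2=(j+1)N^2-2N^2+(N-j)N=jN(N-1).\tag{6}$$
The function $u-a_i$ does not depend on $x_i$, so $Q_ia_i=Q_iu$. Hence $Q_i(Na_i-u)=(N-1)Q_iu$. Since $Q_i$ is an orthogonal projection, (6) gives $\|Q_iu\|^2\le jN/(N-1)$. Summing over $i$,
$$\sum_{i=1}^M\|Q_iu\|^2\le\frac{j}{N-1}\,\|u\|^2 .$$
Now $u$ is symmetric in $x_1,\dots,x_M$, so Lemma 1 and Pythagoras' theorem give
$$\|\Pi u\|^2\ge\varepsilon\|u\|^2=\varepsilon MN,\qquad\text{where }\ \varepsilon=1-\frac{j}{(N-1)\,c_j}.\tag{7}$$
By (2), $\varepsilon>0$.

**Step 3: conclusion.** Write $\Pi u(x)=g(\sigma)$. Permutations of the last $j$ coordinates are unitary and preserve the range of $\Pi$, so they commute with $\Pi$. Since $u$ is alternating in $\sigma$, so is $g$. Thus $g\in C^{j-1}$, and $\|g\|=\|\Pi u\|>0$. By (4) and symmetry,
$$\langle g,d^*f\rangle=(j+1)\langle\Pi u,a_1\rangle=\frac{j+1}{M}\langle\Pi u,u\rangle=\frac{j+1}{M}\,\|g\|^2 .$$
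By Cauchy–Schwarz and (7),
$$\|d^*f\|^2\ge\frac{(j+1)^2}{M^2}\,\varepsilon MN\ge\varepsilon\,\|f\|^2 .$$
So $dd^*\ge\varepsilon$ on $Z^j$, and $dd^*$ is invertible there. Hence $d:C^{j-1}\to Z^j$ is onto, that is, $H^j(X,\rho)=0$. ∎

## 5. Property (T)

For $y\in\Sigma$ let
$$K_y=\{\gamma\in\Gamma:\ \gamma^{-1}y\text{ is a reordering of an element of }D\}.$$
This is a nonempty finite union of cosets of compact open subgroups. It does not depend on the ordering of $y$, and $K_{\gamma y}=\gamma K_y$. Let $S$ be the set of $y\in\Sigma$ that share at least $N-1$ vertices with some element of $D$. It is finite, so $K=\bigcup_{y\in S}K_y$ is compact.

Suppose that $\rho$ has no nonzero invariant vector. Let $\xi\in H$ be a unit vector, and put $\delta=\max_{\gamma\in K}|\rho(\gamma)\xi-\xi|$. The function
$$F(y)=\frac1{\mu(K_y)}\int_{K_y}\rho(\gamma)\xi\;d\mu(\gamma)$$
is equivariant and symmetric in all coordinates, and $|F(y)-\xi|\le\delta$ for $y\in S$. Hence $|F(x)|\ge1-\delta$ and $|Q_iF(x)|\le2\delta$ for $x\in D$. It follows that $\|F\|\ge1-\delta$ and $\|Q_iF\|\le2\delta$.

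Apply Lemma 1 with $j=0$. The function $\Pi F$ is constant and equivariant, so its value is an invariant vector, and $\Pi F=0$. Therefore $\sqrt{c_0}\,(1-\delta)\le2\delta\sqrt N$, which gives
$$\delta\ge\kappa:=\frac1{1+2\sqrt{N/c_0}}>0 .$$
Neither $K$ nor $\kappa$ depends on $\rho$ or $\xi$. So $(K,\kappa)$ is a Kazhdan pair, and $\Gamma$ has property (T). This completes the proof of the Theorem. ∎
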